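\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}
\title{Classicality of a cell-averaged quantum field:\\ the minimal averaging length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study histories of a free scalar field averaged over cubes of side $L$, with sharp projections in $N$ cubes at several times. Let the modes shorter than a cube be thermal, at temperature $1/\beta$. We prove that for every state of the other modes, the decoherence functional equals the classical probabilities of a time-local Langevin equation, up to an error of order $N\beta/L$ summed over all pairs of histories. In equilibrium, a probability sum rule is violated at the same order. The minimal averaging length for a region of size $l_{obs}$ therefore scales as $(\beta\, l_{obs}^3)^{1/4}$.
\end{abstract}

\section{Introduction}
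\subsection{Motivation}
A stochastic equation for a coarse-grained quantum field makes sense only if its trajectories can be given probabilities. In the consistent histories approach \cite{Gri,GeHa} this is a condition on the decoherence functional. Gell-Mann and Hartle proposed that hydrodynamic variables satisfy it once they are averaged over large enough volumes. One would like to know how large.

Anastopoulos \cite{Ana} raised this question for a free scalar field averaged over a lattice of cubes of side $L$. He assumed a separation of scales $l_{mic}\ll L\ll l_{obs}$, and used the Zwanzig projection and a Gaussian approximation to obtain a Langevin equation with memory. Decoherence was a hypothesis. He argued that $L$ should be the smallest length for which it holds, and left the computation of this length open. The existence of a suitable $L$ also remained unproved in the continuation by Lisewski \cite{Lis}.

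The closest later work is that of Brun and Hartle \cite{BrHa} on block averages of the harmonic chain. They treated the short waves as an environment, obtained an equation local in time, and estimated a decoherence time from the Gaussian suppression of interference between paths. Halliwell \cite{Hal} argued for decoherence of local densities from their approximate conservation, using projections much wider than the fluctuations. Linear open systems have been analysed with Gaussian approximate projections \cite{DoHa}, and recent work treats a solvable measuring apparatus \cite{FFC} and spectral dephasing in many-body systems \cite{Gu}.

These results do not determine $L$. The number of histories is exponential in the number of cubes, so small interference terms may add up to a large effect (compare \cite{SSWW}). Moreover, a sharp projection gives the conjugate momentum a kick of infinite variance, which rules out an expansion in its moments. We know of no earlier bound on the total interference of such histories, nor of a converse showing how much coarse graining is necessary.

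\paragraph{This paper}
We supply both for the model of \cite{Ana}. We follow $N$ cubes at $n$ times, spaced by $(\sqrt2-1)L$ for definiteness. The field is resolved into bins whose width is a fraction $\Delta\le1$ of its thermal fluctuation $(\beta L)^{-1/2}$. Let $D$ be the decoherence functional and $p_{cl}$ the probabilities given by the Langevin equation. For mass $m\le 1/L$ we prove
\begin{equation}\label{main}
\sum_{\alpha,\alpha'}\big|D(\alpha,\alpha')-\delta_{\alpha\alpha'}\,p_{cl}(\alpha)\big|\le K n^5\,\frac{N\beta}{L\Delta}
\end{equation}
whenever the right side is at most one. Only the short waves need be thermal. The long waves may be in any state, including a superposition of macroscopically different fields.

Conversely, in equilibrium with $\beta\ll L$, there is a proposition whose probability and that of its negation fail to add up to one by at least $c\min\{1,N\beta/L\Delta\}$. At fixed $n$, the strongest and the weakest forms of decoherence thus set in together. With $N=(l_{obs}/L)^3$, they hold precisely when
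\begin{equation}\label{Lstar}
L\gg L_*=\big(\beta\, l_{obs}^3/\Delta\big)^{1/4}.
\end{equation}

The main tool is an estimate for sharp projections in an arbitrary linear system, with constants independent of the number of variables. It is proved in Section 4. The form of the Langevin equation in Section 3 is taken over from \cite{BrHa}; what we add is a proof of when it describes decoherent histories.

\section{Implementing the coarse graining}
\subsection{The formalism}
\paragraph{Histories}
Let $X_1,\dots,X_M$ be Heisenberg observables, listed in time order. Divide the range of $X_j$ into half-open bins of width $\Delta_j$ and arbitrary origin, with characteristic functions $\chi_a$, $a\in\mathbb Z$. Put $P^j_a=\chi_a(X_j)$. A history is a string $\alpha=(\alpha_1,\dots,\alpha_M)$, and
\begin{equation}
D(\alpha,\alpha')=\big\langle P^1_{\alpha'_1}\cdots P^M_{\alpha'_M}P^M_{\alpha_M}\cdots P^1_{\alpha_1}\big\rangle .
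\end{equation}
We write $\|T\|=\sum_{\alpha,\alpha'}|T(\alpha,\alpha')|$, and $D(S,S')$ for the sum of $D$ over two sets of histories.

The norm $\|\cdot\|$ cannot increase under further coarse graining. Closeness to a diagonal matrix in this norm therefore controls all sum rules at once. At the other extreme, the least one can ask of a set $S$ and its complement $S^c$ is smallness of
\begin{equation}\label{sumrule}
2\,{\rm Re}\,D(S,S^c)=1-D(S,S)-D(S^c,S^c).
\end{equation}

\paragraph{The free field}
We set $\hbar=1$, measure lengths and times in units of $L$, and put
\begin{equation}
\epsilon=\beta/L,\qquad \mu=mL\le1,\qquad \omega_p=\sqrt{p^2+\mu^2},\qquad dp=\frac{d^3p}{(2\pi)^3}.
\end{equation}
The average of the field over the cube centred at ${\bf r}\in\mathbb Z^3$, in units of $(\beta L)^{-1/2}$, is
\begin{equation}\label{field}
X_{\bf r}(t)=\sqrt\epsilon\int\frac{dp}{\sqrt{2\omega_p}}\,\zeta({\bf p})\big(\hat a_{\bf p}e^{i{\bf p}\cdot{\bf r}-i\omega_pt}+{\rm h.c.}\big),\qquad
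\zeta({\bf p})=\prod_{i=1}^3\frac{\sin(p_i/2)}{p_i/2}.
\end{equation}
Its commutator is
\begin{equation}\label{comm}
i[X_{\bf r}(t),X_{\bf 0}(0)]=\epsilon\int dp\,\zeta^2\,e^{i{\bf p}\cdot{\bf r}}\,\frac{\sin\omega_pt}{\omega_p},
\end{equation}
and its symmetrised thermal covariance is
\begin{equation}\label{cov}
\int dp\,\zeta^2\,\Gamma_p\,e^{i{\bf p}\cdot{\bf r}}\cos\omega_pt,\qquad
\frac1{\omega_p^2}\le\Gamma_p=\frac{\epsilon\coth(\epsilon\omega_p/2)}{2\omega_p}\le\frac1{\omega_p^2}+\frac{\epsilon}{2\omega_p}.
\end{equation}

\subsection{The coarse-grained histories}
Write ${\bf p}={\bf k}+2\pi{\bf l}$, with ${\bf k}$ in the zone $Z=[-\pi,\pi)^3$ and ${\bf l}\in\mathbb Z^3$. Then
\begin{equation}\label{alias}
\sum_{\bf l}\zeta({\bf k}+2\pi{\bf l})^2=1,\qquad 1-\zeta({\bf k})^2\le k^2/12,\qquad\omega_p\ge k .
\end{equation}
We call the modes in $Z$ relevant and the others irrelevant, and split $X=X^<+X^>$ accordingly. Our states are
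\begin{equation}\label{state}
\rho=\rho^<\otimes\rho^>_\beta .
\end{equation}
Here $\rho^>_\beta$ is thermal, and $\rho^<$ is any regular state, that is, any state in which the field operators exist.

Fix an irrational $\gamma\in(0,\frac12]$ and any set of $N$ cubes. The histories specify $X_{\bf r}(j\gamma)$ in these cubes for $j=0,\dots,n-1$, with $n\ge2$, to within bins of width $\Delta\le1$. Thus $M=Nn$.

Let $P/q$ be the first continued fraction convergent of $\gamma$ with $q\ge30n$. Then $P$ and $q$ are coprime and $|\gamma-P/q|\le q^{-2}$. If $\gamma$ has bounded partial quotients, as $\sqrt2-1$ does, $q$ is at most a constant times $n$.

Below, $c$ and $K$ are positive constants that may change from line to line. They are absolute, except in Theorem 2(b) and its proof, where they may depend on $\gamma$.

\section{The evolution equations}
Let $\Omega^2$ be the convolution on $\mathbb Z^3$ with symbol $\omega_k^2$, ${\bf k}\in Z$. Since $e^{i{\bf p}\cdot{\bf r}}=e^{i{\bf k}\cdot{\bf r}}$, equation (\ref{field}) gives $\ddot X^<+\Omega^2X^<=0$. As in \cite{BrHa}, we obtain without approximation
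\begin{equation}\label{Lang}
\ddot X+\Omega^2X=\xi,\qquad \xi=\ddot X^>+\Omega^2X^> .
\end{equation}
In the states (\ref{state}) the noise is centred, Gaussian and independent of the relevant modes. Its covariance, a distribution in $t$, is
\begin{equation}
\int_{{\bf p}\notin Z}dp\,\zeta^2\,\Gamma_p\,(p^2-k^2)^2\,e^{i{\bf p}\cdot{\bf r}}\cos\omega_pt .
\end{equation}
The response $X^>$ is stationary. By (\ref{cov}) and (\ref{alias}), its spatial power spectrum is at most $k^2/40$ for $\epsilon\le1$.

Let $C^>$ be the covariance matrix of the $M$ variables $X^>_{\bf r}(j\gamma)$. Define the distribution $G$ on $\mathbb R^M$ by
\begin{equation}\label{G}
\int G(dx)\,e^{iu\cdot x}=\langle e^{iu\cdot X}\rangle=\langle e^{iu\cdot X^<}\rangle\,e^{-u\cdot C^>u/2}.
\end{equation}
This is the law of the classical solutions of (\ref{Lang}), with the initial data of $X^<$ weighted by their Wigner function. We shall see that in the regime of interest $G$ is positive even when that Wigner function is not. We write $p_{cl}(\alpha)$ for the weight that $G$ gives to the bins $\alpha$, and $D_{cl}(\alpha,\alpha')=\delta_{\alpha\alpha'}p_{cl}(\alpha)$.

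Decoherence will come from the fact that the noise leaves no combination of the observed variables untouched. Let $v=(v_{{\bf r}j})$ be a real array on $\mathbb Z^3\times\{0,\dots,n-1\}$. Put $\hat v_j({\bf k})=\sum_{\bf r}v_{{\bf r}j}e^{i{\bf k}\cdot{\bf r}}$ and $|\hat v|^2=\sum_j|\hat v_j|^2$.

\medskip\noindent{\bf Lemma 1.} {\it For every $u\in\mathbb R^M$ and every square summable $v$,}
\begin{equation}\label{noise}
(u\cdot v)^2\le Kq^3\,(u\cdot C^>u)\int_Zdk\,\frac{|\hat v|^2}{k^2}.
\end{equation}

\noindent{\it Proof.} Let $Q_{\bf k}(\theta)=\sum_j\hat u_j({\bf k})e^{ij\theta}$. By (\ref{cov}),
\begin{equation}\label{Qform}
u\cdot C^>u\ge\frac12\int_Zdk\sum_{{\bf l}\ne0}\frac{\zeta({\bf p})^2}{\omega_p^2}\,|Q_{\bf k}(\gamma\omega_p)|^2 .
\end{equation}
Fix ${\bf k}$ and label the axes so that $|k_1|$ is its largest component. Keep only the terms ${\bf l}=(l,0,0)$ with $q\le l<2q$. For them $\zeta^2/\omega_p^2\ge ck^2q^{-4}$, and
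\[
0\le\omega_p-2\pi l-k_1\le\frac{2\pi^2+1}{2\pi l}\le\frac4q .
\]
Hence $\gamma\omega_p=\theta_l+\eta_l$, where
\[
\theta_l=\gamma k_1+\frac{2\pi lP}{q},\qquad|\eta_l|\le\frac{4\pi+2}q\le\frac1{2n}.
\]

The $\theta_l$ are $q$ equidistant points on the circle, and $q\ge n$. Parseval's identity therefore gives
\[
\sum_l|Q^{(s)}_{\bf k}(\theta_l)|^2=q\sum_jj^{2s}|\hat u_j|^2\le qn^{2s}|\hat u|^2,
\]
with equality for $s=0$. Following Duffin and Eachus \cite{DuEa}, we expand in $\eta_l$ and use the triangle inequality:
\[
\Big(\sum_l|Q_{\bf k}(\theta_l+\eta_l)|^2\Big)^{1/2}\ge(2-e^{1/2})\sqrt q\,|\hat u| .
\]
Thus (\ref{Qform}) yields $u\cdot C^>u\ge cq^{-3}\int_Zdk\,k^2|\hat u|^2$. The Cauchy--Schwarz inequality gives (\ref{noise}). $\square$

\medskip
We need two cases. First, let $v$ be a coordinate vector. The integral in (\ref{noise}) converges in three dimensions, so
\begin{equation}\label{ell}
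\ell^2u_j^2\le u\cdot C^>u,\qquad\ell=cq^{-3/2},
\end{equation}
for each of the $M$ coordinates $u_j$.

Second, let $v$ consist of the commutators (\ref{comm}) of one observed variable with the field at any subset of the $n$ times. We also allow the same commutators for $X^<$. By (\ref{alias}), $|\hat v_j|\le\epsilon\min\{n,1/k\}$, so the integral in (\ref{noise}) is at most $K\epsilon^2n^2$. Hence
\begin{equation}\label{kappa}
(u\cdot v)^2\le\kappa^2\,u\cdot C^>u,\qquad\kappa=K\epsilon\,nq^{3/2}.
\end{equation}

\section{The Gaussian smoothing}
In this section $X_1,\dots,X_M$ are arbitrary operators obeying Weyl relations. Let $R_{kj}=i[X_k,X_j]$ for $k>j$, and $R_{kj}=0$ otherwise. The column $R_j$ is the response of the later variables to a kick generated by $X_j$. We assume that
\begin{equation}\label{hyp}
\langle e^{iu\cdot X}\rangle=e^{-u\cdot Cu/2}\int\nu(dx)\,e^{iu\cdot x}
\end{equation}
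for a probability measure $\nu$ and a positive matrix $C$. Then $G$ is the convolution of $\nu$ with the Gaussian of covariance $C$, and it defines $D_{cl}$ as before.

\medskip\noindent{\bf Theorem 1.} {\it Let $\ell_j,\kappa_j>0$ satisfy, for all $u$,
\begin{equation}\label{lk}
\ell_j^2u_j^2\le u\cdot Cu,\qquad(u\cdot R_j)^2\le\kappa_j^2\,u\cdot Cu,
\end{equation}
and put $\Theta=\sum_j\kappa_j(1/\ell_j+1/\Delta_j)$. Then
\begin{equation}\label{expansion}
D=D_{cl}+\sum_{s=1}^MD_s,\qquad\|D_s\|\le(44\,\Theta)^s .
\end{equation}
In particular $\|D\|$ is finite, and $\|D-D_{cl}\|\le88\,\Theta$ if $\Theta\le1/88$.}

\medskip
Here $\ell_j$ measures the noise in $X_j$ that the other variables cannot predict, and $\kappa_j$ acts as a coherence length. The idea of the proof is to move part of the noise from the state onto the edges of the bins. We first estimate its effect on a single variable.

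\subsection{One variable}
Let $g_\ell$ be the centred Gaussian density of variance $\ell^2$. For a bounded function $F(x,y)$ define
\begin{equation}
{\cal S}_{\ell,\kappa}F(x,\lambda)=\int\frac{dy}{2\pi}\,e^{-i\lambda y-y^2/2\kappa^2}\int dx'\,g_\ell(x-x')F(x',y).
\end{equation}
For bins of width $\Delta$, put
\begin{equation}\label{split}
F_{aa'}(x,y)=\chi_a(x+y/2)\,\chi_{a'}(x-y/2)=\delta_{aa'}\chi_a(x)+V_{aa'}(x,y).
\end{equation}

\noindent{\bf Lemma 2.} {\it With $h=1/\ell+1/\Delta$,}
\begin{equation}
\int d\lambda\;\sup_x\sum_{a,a'}|{\cal S}_{\ell,\kappa}V_{aa'}(x,\lambda)|\le8\kappa h .
\end{equation}

\noindent{\it Proof.} A sum over the bin edges $e$ obeys $\sum_e|f(e)|\le\Delta^{-1}\int|f|+\int|f'|$. Therefore, for all $x$,
\[
\sum_eg_\ell(x-e)\le h,\qquad\sum_e|g_\ell'(x-e)|\le h/\ell .
\]
Fix $x$. Let $B(y)$ have the components $\int dx'g_\ell(x-x')V_{aa'}(x',y)$, and let $|B|$ be the sum of their moduli. Clearly $B(0)=0$ and $|B|\le2$.

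For given $y$, the supports of the functions $F_{aa'}(\cdot,y)$ divide the line into intervals with endpoints $e\pm y/2$. For $y\notin\Delta\mathbb Z$, each endpoint belongs to two intervals and moves with speed $\frac12$. Hence
\[
|B'|\le2h,\qquad|B''|\le h/\ell\qquad(y\notin\Delta\mathbb Z),
\]
and so $|B|\le2h|y|$. At $y\in\Delta\mathbb Z$ the endpoints cross in pairs, on a lattice of spacing $\Delta$. A crossing at $x'$ changes the derivatives of four components by $\pm g_\ell(x-x')$. The jump of $B'$ thus has norm at most $4h$.

Let $w=e^{-y^2/2\kappa^2}$. Then
\[
\int|wB|\,dy\le A_0=\min\{6\kappa,\,4h\kappa^2\}.
\]
Using $\int|yw''|\le3$ and $\int|w'|=2$, the total variation of the measure $(wB)''$ is at most
\[
6h+8h+\sqrt{2\pi}\,\frac{\kappa h}\ell+4h\Big(1+\sqrt{2\pi}\,\frac\kappa\Delta\Big)\le A_2=18h+11\kappa h^2 .
\]
It follows that $\sum_{a,a'}|{\cal S}V_{aa'}|\le(2\pi)^{-1}\min\{A_0,A_2/\lambda^2\}$, uniformly in $x$. The integral of this bound is $(2/\pi)\sqrt{A_0A_2}$, and $A_0A_2\le(72+66)\kappa^2h^2$. $\square$

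\subsection{Proof of Theorem 1}
We begin with a representation of Keldysh type, familiar from the theory of successive measurements \cite{NaKi,Hof}. Put $b_j^\pm=u_j/2\pm\lambda_j$. If $Y$ is linear in the later variables, the Weyl relations give
\[
e^{ib_j^-X_j}\,e^{iY}\,e^{ib_j^+X_j}=\exp i\big(Y+u_jX_j+i\lambda_j[Y,X_j]\big).
\]
Applying this from the inside outwards, we obtain
\[
\big\langle e^{ib_1^-X_1}\cdots e^{ib_M^-X_M}e^{ib_M^+X_M}\cdots e^{ib_1^+X_1}\big\rangle=\int G(dz)\,e^{iu\cdot(z+R\lambda)} .
\]
For Schwartz functions $f_j,\tilde f_j$, Fourier superposition now yields
\begin{equation}\label{Keldysh}
\big\langle\tilde f_1(X_1)\cdots\tilde f_M(X_M)f_M(X_M)\cdots f_1(X_1)\big\rangle=\int G(dz)\int d\lambda\prod_jW_j(x_j,\lambda_j).
\end{equation}
Here $x=z+R\lambda$, and $W_j(x,\lambda)=\int\frac{dy}{2\pi}e^{-i\lambda y}f_j(x+y/2)\tilde f_j(x-y/2)$.

\paragraph{Moving the noise}
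Let $A$ be a set of $s\ge1$ indices. By (\ref{lk}), the form
\begin{equation}\label{CA}
u\cdot C_Au=u\cdot Cu-\frac1{2s}\sum_{j\in A}\Big(\ell_j^2u_j^2+\frac{(u\cdot R_j)^2}{\kappa_j^2}\Big)
\end{equation}
is non-negative. Let $G_A$ be the convolution of $\nu$ with the Gaussian of covariance $C_A$. A variable with law $G$ is the sum of one with law $G_A$ and of independent Gaussian shifts, along the coordinate axis $j$ and along $R_j$, for $j\in A$.

In (\ref{Keldysh}), a shift along $R_j$ is absorbed by translating $\lambda_j$. We may therefore replace $G$ by $G_A$, if we convolve each $W_j$, $j\in A$, with Gaussians of variance $\ell_j^2/2s$ in $x$ and $1/(2s\kappa_j^2)$ in $\lambda$. This replaces the Fourier transform in $W_j$ by
\[
{\cal S}^A_j={\cal S}_{\ell_j/\sqrt{2s},\;\sqrt{2s}\,\kappa_j}.
\]

Take first $A=\{1,\dots,M\}$. Choose for $f_j$ and $\tilde f_j$ one-sided mollifications of the characteristic functions of the bins. These converge pointwise and boundedly, so the operators converge strongly.

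On the right side, each mollified product is an average of small translates of $F_{aa'}$. By the proof of Lemma 2, the second $y$-derivative of $g_\ell*F_{aa'}$ is a measure of uniformly bounded mass. Each smoothed factor is therefore bounded by a fixed multiple of $(1+\lambda_j^2)^{-1}$. By dominated convergence, the smoothed formula holds for $D(\alpha,\alpha')$ itself.

\paragraph{The expansion}
Insert (\ref{split}) and multiply out. This gives $D=\sum_AT_A$, where $T_A$ has a factor $V$ for $j\in A$ and a factor $\delta_{\alpha_j\alpha'_j}\chi_{\alpha_j}$ for $j\notin A$.

In each term we now redistribute the noise. For $j\notin A$ we return it to the state, which sets $\lambda_j=0$. For $j\in A$ we increase the variances, replacing $M$ by $s=|A|$, as (\ref{CA}) permits. All integrals converge absolutely, so these steps are applications of Fubini's theorem. The result is $T_\emptyset=D_{cl}$ and
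\begin{equation}\label{TA}
T_A(\alpha,\alpha')=\int G_A(dz)\int\prod_{j\in A}d\lambda_j\,{\cal S}^A_jV_{\alpha_j\alpha_j'}(x_j,\lambda_j)\prod_{j\notin A}\delta_{\alpha_j\alpha_j'}\chi_{\alpha_j}(x_j),
\end{equation}
with $x=z+\sum_{j\in A}\lambda_jR_j$.

Take moduli and sum over $\alpha$ and $\alpha'$. Each factor with $j\notin A$ sums to one, whatever the value of $x$. Since $G_A$ is a probability measure, Lemma 2 gives
\[
\|T_A\|\le\prod_{j\in A}16\,s\,\kappa_j\Big(\frac1{\ell_j}+\frac1{\Delta_j}\Big).
\]
For $D_s=\sum_{|A|=s}T_A$ we conclude that $\|D_s\|\le(16s\Theta)^s/s!\le(16e\,\Theta)^s$. As $16e<44$, this proves the theorem. $\square$

\medskip
We note for later use that $T_A=0$ if $R_j=0$ for some $j\in A$. Indeed, $x$ is then independent of $\lambda_j$, and $\int d\lambda\,{\cal S}V=B(0)=0$.

\section{The averaging length}
We return to the histories of Section 2.2.

\medskip\noindent{\bf Theorem 2.} {\it (a) There is an absolute constant $K$ such that, if
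\[
\eta=Kn^2q^3N\epsilon/\Delta\le1,
\]
then in every state (\ref{state}) the distribution $G$ is a probability measure and $\|D-D_{cl}\|\le\eta$.

(b) There is $c>0$, depending only on $\gamma$, such that if $\epsilon\le c$ and the whole field is thermal, then some set $S$ of histories satisfies}
\begin{equation}
{\rm Re}\,D(S,S^c)\ge c\,\min\{1,N\epsilon/\Delta\}.
\end{equation}

\subsection{Sufficiency}
We first establish (\ref{hyp}), by spending half of the noise on a smoothing of Husimi's kind \cite{Hus}. Write $[X^<_j,X^<_k]=i\Sigma_{jk}$. Applying (\ref{kappa}) to the columns of $\Sigma$, and then (\ref{ell}), gives
\[
|u\cdot\Sigma v|\le\frac{M\kappa}\ell\,(u\cdot C^>u)^{1/2}(v\cdot C^>v)^{1/2}.
\]
For $K$ large enough, $\eta\le1$ implies $M\kappa/\ell\le1$. Hence $C^>-i\Sigma\ge0$.

Let $\varphi(u)=\langle e^{iu\cdot X^<}\rangle e^{-u\cdot C^>u/4}$. Then
\[
\varphi(u-v)=\big\langle e^{-iv\cdot X^<}e^{iu\cdot X^<}\big\rangle\;e^{v\cdot(C^>-i\Sigma)u/2}\;e^{-(u\cdot C^>u+v\cdot C^>v)/4}
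\]
is a product of three positive semidefinite kernels. By the theorems of Schur and Bochner, $\varphi$ is the characteristic function of a probability measure $\nu$.

By (\ref{G}), hypothesis (\ref{hyp}) holds with $C=C^>/2$. In particular, $G$ is a probability measure. By (\ref{ell}) and (\ref{kappa}), we may take $\ell_j=\ell/\sqrt2$ and $\kappa_j=\sqrt2\,\kappa$ in Theorem 1. Thus
\begin{equation}\label{Theta}
\Theta\le2M\kappa\Big(\frac1\ell+\frac1\Delta\Big)\le Kn^2q^3\,\frac{N\epsilon}\Delta ,
\end{equation}
and part (a) follows.

\subsection{Necessity}
Dropping times, dropping cubes and merging bins are coarse grainings. It is enough to find $S$ after such operations, so we keep only the times $0$ and $\gamma$ and $N'\le N$ of the cubes.

In the thermal state, (\ref{hyp}) holds with $\nu$ a point mass and $C\ge C^>$ the full covariance. Theorem 1 therefore applies with $\Theta\le KN'\epsilon/\Delta$.

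\paragraph{The variables of one cube}
Let $X=X_{\bf r}(0)$ and $Y=X_{\bf r}(\gamma)$. Under $G$ they are centred Gaussians of equal variance $\sigma_0^2$. Given $X=x$, the variable $Y$ has mean $\varrho x$, with $|\varrho|\le1$, and variance $\sigma_1^2$. By (\ref{cov}) and (\ref{ell}), $c\le\sigma_1\le\sigma_0\le K$.

Put $\epsilon'=i[Y,X]$. By (\ref{comm}), $\epsilon'/\epsilon\le\gamma$. This ratio is also the integral of $\prod_i(1-|x_i|)_+$ against the retarded Green function
\[
\frac{\delta(\gamma-|{\bf x}|)}{4\pi|{\bf x}|}-\theta(\gamma-|{\bf x}|)\,\frac{\mu J_1(\mu\tau)}{4\pi\tau},\qquad\tau=\sqrt{\gamma^2-{\bf x}^2}.
\]
Since $\prod_i(1-|x_i|)_+\ge1-\sum_i|x_i|$, the first term contributes at least $\gamma(1-3\gamma/2)$. Since $|J_1(z)|\le z/2$, the second contributes at most $\gamma^3/6$ in modulus. Hence
\begin{equation}\label{eps}
\gamma\epsilon/5\le\epsilon'\le\gamma\epsilon .
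\end{equation}

\paragraph{The proposition $S$}
In each cube choose a union $J=[b_-,b_+)$ of bins of $Y$, with $b\le\pm b_\pm\le b+1$. The constant $b\ge2$ will be fixed below. Assign to the cube the sign $(-1)^a$ if $X$ is in bin $a$ and $Y\in J$, and the sign $+1$ if $Y\notin J$. Let $f(\alpha)$ be the product of the $N'$ signs, and let $S=\{\alpha:f(\alpha)=1\}$. By (\ref{sumrule}),
\[
\sum_{\alpha,\alpha'}f(\alpha)f(\alpha')D(\alpha,\alpha')=1-4\,{\rm Re}\,D(S,S^c).
\]

We insert (\ref{expansion}) on the left. The term $D_{cl}$ contributes $1$. The terms with $s\ge2$ contribute $O(\Theta^2)$ if $\Theta\le1/88$. In $D_1$ only the variables at time $0$ contribute, since the others have $R_j=0$. Thus
\begin{equation}\label{first}
4\,{\rm Re}\,D(S,S^c)=-\sum_{\bf r}E_{\bf r}+O(\Theta^2),
\end{equation}
where $E_{\bf r}$ comes from (\ref{TA}) with $A$ consisting of the single variable $X_{\bf r}(0)$.

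In this term the signs of the other cubes square to one, and their bins can be summed out. Let $U(x)=(-1)^a$ on bin $a$, and $V(x,y)=U(x+y/2)U(x-y/2)-1$. The signed sum of the $V_{aa'}$ equals $V$ for $Y\in J$ and vanishes for $Y\notin J$. Returning the noise to the state, we find
\[
E_{\bf r}=\int dx\,dy\,V(x,y)\int\frac{d\lambda}{2\pi}\,e^{-i\lambda y}\int_JdY\,g_{\sigma_0}(x)\,g_{\sigma_1}(Y-\varrho x-\epsilon'\lambda).
\]
Integrate over $\lambda$ and $Y$, put $y=\epsilon'v$, and use that $V$ is even in $y$. This gives
\begin{gather}
E_{\bf r}=\frac1\pi\int_0^\infty\frac{dv}v\,e^{-\sigma_1^2v^2/2}\int dx\,V(x,\epsilon'v)\,\psi_v(x),\label{E}\\
\psi_v(x)=g_{\sigma_0}(x)\big[\sin((b_+-\varrho x)v)+\sin((\varrho x-b_-)v)\big].\nonumber
\end{gather}

\paragraph{The contribution of the edges}
For $0<y<\Delta$, the function $V$ equals $-2$ within a distance $y/2$ of an edge and vanishes elsewhere. Also $|\psi_v'|\le K(1+v)(1+|x|)g_{\sigma_0}$. Therefore
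\[
\Big|\int dx\,V(x,y)\psi_v(x)+2y\sum_e\psi_v(e)\Big|\le K(1+v)\frac{y^2}{\Delta^2}.
\]
The same bound holds for $y\ge\Delta$, because each term on the left is then at most $Ky/\Delta$. Inserting it in (\ref{E}), we get
\begin{equation}\label{edges}
E_{\bf r}=-\frac{2\epsilon'}\pi\sum_eg_{\sigma_0}(e)\big[{\cal F}(b_+-\varrho e)+{\cal F}(\varrho e-b_-)\big]+O\Big(\frac{\epsilon^2}{\Delta^2}\Big),
\end{equation}
where
\[
{\cal F}(z)=\int_0^\infty dv\,e^{-\sigma_1^2v^2/2}\sin zv=\frac1{\sigma_1^2}\int_0^zdt\,e^{(t^2-z^2)/2\sigma_1^2}.
\]
The first form shows that $|{\cal F}|\le K$. The second, with $z^2-t^2\le2z(z-t)$, shows that ${\cal F}(z)\ge(1-e^{-z^2/\sigma_1^2})/z$ for $z>0$.

All terms of the sum in (\ref{edges}) with $|e|\le b$ are therefore non-negative. At least $1/\Delta$ of them have $|e|\le1$, and each of these is at least $c/b$. The terms with $|e|>b$ add up to at most $Ke^{-cb^2}/\Delta$ in modulus. We fix $b$ so large that the sum is at least $c/\Delta$.

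Equations (\ref{eps}), (\ref{first}) and (\ref{edges}) now show that there is $c_0>0$ with
\begin{equation}\label{lower}
{\rm Re}\,D(S,S^c)\ge c\,\frac{N'\epsilon}\Delta\qquad\mbox{whenever}\qquad\frac{N'\epsilon}\Delta\le c_0 .
\end{equation}
If $\epsilon/\Delta\le c_0$, take $N'=\min\{N,\lfloor c_0\Delta/\epsilon\rfloor\}$. Then $N'\epsilon/\Delta\ge\min\{N\epsilon/\Delta,c_0/2\}$, which proves (b).

If $\epsilon/\Delta>c_0$, merge the bins to a width between $\epsilon/c_0$ and $2\epsilon/c_0$. This width is at most one when $\epsilon\le c_0/2$. Then (\ref{lower}) with $N'=1$ gives a lower bound independent of $\epsilon$ and $\Delta$, and (b) follows again. $\square$

\section{Remarks}
Theorem 2 replaces the hypothesis of decoherence in \cite{Ana} by a criterion. For a thermal field with $\beta\ll L$, observed at a fixed number of times, the histories decohere if and only if $N\beta/L\Delta$ is small. Their probabilities are then those of the Langevin equation (\ref{Lang}). Four points deserve comment.

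\medskip\noindent
1. The separation $l_{mic}\ll L\ll l_{obs}$ is not sufficient, and the minimal length is not a property of the medium alone. With $l_{mic}=\beta$ and $\Delta\sim1$, the correct window is
\[
l_{mic}^{1/4}\,l_{obs}^{3/4}\ll L\ll l_{obs}.
\]
The interference is generated at the edges of the bins, and it adds up over the cubes. The proposition that exhibits it is a parity of many cubes. Questions about only $N'$ cubes see interference of order $N'\beta/L\Delta$ at most.

\medskip\noindent
2. The histories may last as long as a wave takes to cross the region. For $\gamma=\sqrt2-1$, Theorem 2(a) is the bound (\ref{main}). With $n\sim l_{obs}/L$ and $\Delta\sim1$, it gives decoherence for $\beta^{1/9}l_{obs}^{8/9}\ll L\ll l_{obs}$. We do not claim that this exponent, or the power of $n$ in (\ref{main}), is optimal.

\medskip\noindent
3. Decoherence here involves neither interactions nor friction, in agreement with the picture of \cite{BrHa}. The memory term of \cite{Ana} cannot produce a lasting damping. If the mean of the annihilation field is initially constant on each cube, the ${\bf k}$ component of its cell average evolves by the factor $\sum_{\bf l}\zeta({\bf p})^2e^{-i\omega_pt}$. By (\ref{alias}), the modulus of this factor is at least $1-k^2/6$ at all times.

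\medskip\noindent
4. Theorem 1 uses only linearity and the noise in (\ref{hyp}). It therefore also applies to oscillator chains, and to free fields in an expanding universe, once $\ell_j$ and $\kappa_j$ have been estimated. Our threshold is proved for a free field with thermal short waves, $mL\le1$, and bins that resolve the fluctuations. Interacting fields lie outside the method.

\end{document}
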